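# Almost Global Tracking for a Chain Pendulum with Any Number of Passive Links using Geometric Methods on Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the almost global tracking problem for a chain pendulum with $n$ passive links whose pivot is moved by a force vector or by a quadrotor. The number of links, the masses and the lengths are arbitrary. Each link acts on the rest of the chain as a steerable thruster, and this allows the geometric controller for a quadrotor to be applied recursively. We obtain three results. (1) Each of the $2^n$ vertical equilibria, including the inverted one, is almost globally exponentially stabilized by a smooth time-invariant feedback. (2) A smooth feedback achieves almost global exponential tracking of every motion whose link forces stay away from zero and whose tip trajectory has bounded derivatives of orders two and higher. For the inverted chain, it suffices that the commanded tip acceleration stays away from free fall. (3) A quadrotor can track these inverted motions with strictly positive thrust, on an explicit region of attraction of full measure.

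## I. INTRODUCTION

A chain pendulum consists of $n$ rigid links joined in series by unactuated joints and controlled only through the motion of its pivot. When inverted, it is a standard benchmark for nonlinear control. When hanging, it is the usual finite-dimensional model of a flexible cable carried by an aerial vehicle. Each added link brings new degrees of freedom and no new input.

For a single link, large regions of attraction have been obtained in several ways. Almost global stabilization of a planar pendulum is studied in [1]. A spherical pendulum on a robot arm is swung up using flatness in [2] and forwarding in [3]. A pendulum on a quadrotor is balanced by linear feedback in [4] and swung up by backstepping in [5]. Geometric tracking controllers for a load on one massless cable are given in [6], [7].

Much less is known for several links. Double and triple pendulums on a cart have been swung up along precomputed trajectories [8], [9], and energy-based control of two links is analyzed in [10]. For general $n$, all $2^n$ equilibria of a chain on a cart are locally stabilized in [11], and the hanging equilibrium under a quadrotor is locally stabilized in [12]. The chain is differentially flat when its pivot moves in all directions [13], [14]. The tracking controller in [14] is a linear quadratic regulator, whose large region of attraction is observed in simulations but whose guarantee is local. For $n\ge2$, we know of no feedback proved to attract almost every state to the inverted equilibrium, or to a general time-varying motion in any configuration.

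General theory does not fill this gap. Global stabilization by continuous time-invariant feedback is topologically impossible [15]. The almost global existence theorem in [16] concerns set points of driftless systems. The cascade theorem in [17] concerns autonomous triangular systems whose solutions are known to be bounded.

Our starting point is the quadrotor controller of Lee, Leok and McClamroch [18]. They compute the force that the position loop needs, project it onto the thrust axis, and turn that axis toward the computed force using a coordinate-free error function. Related designs appear in [19], [20]. A single cable is treated as a thrust axis in [6], [7].

In this paper, we apply this idea to every link in turn. The main obstacle is that the computed force contains the centrifugal and feedback terms of all outer links. It may therefore vanish during a large maneuver, and its direction is then undefined. Moreover, the alignment errors enter the outer links with superlinear coefficients, so a cascade argument does not exclude finite escape.

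The resulting controllers have the following features. (i) They apply to every $n$, without linearization or time-scale separation. (ii) The first design is smooth on the whole state space, even where computed forces vanish, and all of its solutions are bounded. (iii) For a set point, its Lyapunov function has the least number of critical points that Morse theory allows. (iv) The second design is in closed form, and an inequality for links in compression prevents its computed forces from ever vanishing. The pivot must be movable in all directions: the cart confined to a horizontal track is not covered.

Section II gives the model, and Section III defines the tracking problem and the recursion. Sections IV and V present the two designs. Section VI treats the quadrotor, and Section VII gives examples. All proofs are in the Appendix.

## II. CHAIN PENDULUM DYNAMICS MODEL

Consider a chain in $\mathbb R^d$ with $d\ge2$, so that planar and spatial chains are both included. As in [11], [12], [14], the mass of each link is concentrated at its outer end, and collisions are ignored. Define

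| Symbol | Meaning |
|---|---|
| $m_0>0,\ x_0\in\mathbb R^d$ | the mass and position of the pivot |
| $m_i>0,\ x_i\in\mathbb R^d$ | the mass and position of the outer end of link $i$ |
| $l_i>0,\ q_i\in\mathsf S^{d-1}$ | the length and direction of link $i$, with $x_i=x_{i-1}+l_iq_i$ |
| $\lambda_i\in\mathbb R$ | the force in link $i$, positive in compression |
| $g\in\mathbb R^d\setminus\{0\}$ | the gravitational acceleration |
| $u\in\mathbb R^d$ | the control force on the pivot |

With $\lambda_{n+1}=0$, the equations of motion are

$$m_0(\ddot x_0-g)=u-\lambda_1q_1,\qquad m_i(\ddot x_i-g)=\lambda_iq_i-\lambda_{i+1}q_{i+1}\quad(1\le i\le n).\tag{1}$$

A *command* is a smooth curve $x_*:\mathbb R\to\mathbb R^d$ for the tip, each of whose derivatives of order at least two is bounded. The tip errors are $e_x=x_n-x_*$ and $e_v=\dot x_n-\dot x_*$.

Let $r(t)=(\ddot x_*,\dddot x_*,\dots)$, and let $\mathcal R$ be the closure of its range in the product topology. This set is compact. Every function of $r$ below is a smooth function of finitely many components. Time enters only through $r$, so estimates on compact sets are uniform in time.

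For $0\le i\le n$, let $\Sigma_i$ be the subchain of masses $i,\dots,n$, driven by a free force $F$ on mass $i$. Its state is

$$z=(e_x,e_v,q_n,\dot q_n,\dots,q_{i+1},\dot q_{i+1})\in Z_i=\mathbb R^{2d}\times(\mathsf T\mathsf S^{d-1})^{n-i}.$$

Thus $\Sigma_n$ is a point mass, and $\Sigma_0$ is the full system. Distances in $Z_i$ are measured in the ambient Euclidean space.

**Proposition 1** *(Each Link is a Steerable Thruster).* Each $\Sigma_i$ has the form

$$\dot z=X_i(r,z)+G_i(z)F,\qquad \ddot x_i-g=K_i(z)F+\zeta_i(z),$$

where $K_i$ is symmetric and positive-definite. For $i\ge1$, write $q=q_i$. Then $\Sigma_{i-1}$ with force $F'$ is equivalent to

$$\dot z=X_i+G_i\,\lambda q,\qquad \ddot q=\tau-\|\dot q\|^2q,\tag{2}$$

with inputs $\lambda\in\mathbb R$ and $\tau\perp q$, under the smooth invertible transformation

$$F'=\lambda q+m_{i-1}\big(\lambda K_iq+\zeta_i-l_i\tau+l_i\|\dot q\|^2q\big).\tag{3}$$

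*Proof:* See Appendix A.

Equation (2) has the structure of a quadrotor, with thrust $\lambda$ and thrust axis $q$. The point mass of [18] is replaced by the entire outer subchain.

## III. GEOMETRIC TRACKING CONTROLS

A command determines the motion of the chain up to one sign for each link. For $s\in\{\pm1\}^n$, define the *branch* $s$ by the flatness recursion [13], [14]:

$$\begin{gathered}x_n^s=x_*,\qquad F_n^s=m_n(\ddot x_*-g),\qquad q_i^s=s_i\frac{F_i^s}{\|F_i^s\|},\\ x_{i-1}^s=x_i^s-l_iq_i^s,\qquad F_{i-1}^s=F_i^s+m_{i-1}(\ddot x_{i-1}^s-g).\end{gathered}\tag{4}$$

The branch is *nonsingular* if $\inf_t\|F_i^s\|>0$ for $1\le i\le n$. It is then a solution of (1) with $u=F_0^s$, and its state in $\Sigma_i$ is a smooth function $z^s(r)$. The command is *regular* if all $2^n$ branches are nonsingular.

The branch $s=(1,\dots,1)$, in which every link is compressed, is called the *inverted branch*. For a constant command, it is the upright equilibrium.

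**Proposition 2** *(Nonsingularity of the Inverted Branch).* The inverted branch is nonsingular if and only if

$$\inf_t\|\ddot x_*(t)-g\|>0.\tag{5}$$

*Proof:* See Appendix B.

**Definition 1** *(Almost Global Exponential Tracking).* A feedback tracks a branch $\sigma$ almost globally and exponentially if the following two conditions hold.

1. The solution $z^\sigma$ is locally exponentially stable, uniformly in the initial time.
2. At each initial time, the states whose solutions converge to $z^\sigma$ form a set of full measure.

By the first condition, this set is open, and each such solution converges exponentially.

We construct a feedback $w_i$ and a Lyapunov function $V_i$ for $\Sigma_i$, for $i=n,n-1,\dots,0$. Only $u=w_0$ is applied to the system. We write $\alpha_i=-\dot V_i$ for the decay rate along $\Sigma_i$ with $F=w_i$.

For the tip, let $\langle y\rangle=\sqrt{1+\|y\|^2}$ and $k_0>0$, and set

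$$\begin{gathered}w_n=m_n\Big(\ddot x_*-g-k_0\frac{e_x}{\langle e_x\rangle}-k_0\frac{e_v}{\langle e_v\rangle}\Big),\qquad W=k_0(\langle e_x\rangle-1)+\tfrac12\|e_v\|^2,\\ V_n=\Big(2+\frac2{k_0}\Big)\Big(W+\tfrac12W^2\Big)+\frac{e_x\cdot e_v}{\langle e_x\rangle}.\end{gathered}\tag{6}$$

Suppose now that $(w,V,\alpha)=(w_i,V_i,\alpha_i)$ has been constructed. Let $q=q_i$, $P=I-qq^T$ and $p=G_i^T\nabla_zV$. We choose a computed direction $b(r,z)\in\mathbb R^d$, a link force $\lambda(r,z,q)$ and a matrix $S(r,z,q)$ such that

$$\lambda q-w=-Se_q,\qquad\text{where } e_q=Pb.\tag{7}$$

We also choose scalar functions $\psi$ and $\kappa$, with $\psi'\ne0$. The direction error function is $\Psi=\psi(q\cdot b)$. Below, $\psi'$ is evaluated at $q\cdot b$, and $\kappa'$ is evaluated at $V$. For any gain $k>0$, define

$$\nu=(q\cdot b)\dot b-(q\cdot\dot b)b-k\psi'e_q+\frac{\kappa'}{\psi'}PS^Tp,\qquad e_\omega=\dot q-\nu,\tag{8}$$

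$$\tau=P\dot\nu-ke_\omega-\psi'e_q,\tag{9}$$

$$V_{i-1}=\kappa(V)+\Psi+\tfrac12\|e_\omega\|^2.\tag{10}$$

The feedback $w_{i-1}$ is the force (3) for these $\lambda$ and $\tau$.

Dots denote derivatives along (2). Hence $\dot b$ and $\nu$ are functions of $(r,z,q)$, and $\tau$ is a function of $(r,z,q,\dot q)$. Each step uses two more derivatives of the command, so $w_0$ uses derivatives up to order $2n+2$. The first two terms of (8) are the usual transport of velocities on a sphere [21], except that $b$ need not be a unit vector.

**Proposition 3** *(Lyapunov Identities).* The pair (6) satisfies

$$V_n\ge\Big(1+\frac1{k_0}\Big)W,\qquad \alpha_n\ge\|e_v\|^2+\frac{k_0\|e_x\|^2}{2\langle e_x\rangle^2}.\tag{11}$$

The step (7)–(10) gives

$$\alpha_{i-1}=\kappa'\alpha-\psi'\Delta+k(\psi')^2\|e_q\|^2+k\|e_\omega\|^2,\tag{12}$$

where $\Delta=(q\cdot b)(b\cdot\dot b)+(1-\|b\|^2)(q\cdot\dot b)$.

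*Proof:* See Appendix C.

The residual $\Delta$ vanishes on every open set where $\|b\|=1$. The two designs below differ in how they deal with it.

## IV. TRACKING WITH A GLOBALLY SMOOTH CONTROLLER

Let $\sigma\in\{\pm1\}^n$ be the desired branch, and assume first that the command is regular. At step $i$, choose $\rho$ with $0<\rho<\min_s\inf_t\|F_i^s\|$. Choose a smooth positive function $N(w)\ge\|w\|$ that equals $\|w\|$ when $\|w\|\ge\rho$. Set

$$b=\frac{w}{N(w)},\qquad \lambda=q\cdot w,\qquad S=N(w)I,\qquad \Psi=1-\sigma_i\,q\cdot b.\tag{13}$$

These choices satisfy (7). The link force is the projection used in [18], but the computed direction is allowed to shrink to zero.

The residual $\Delta$ is now supported where $\|w\|\le\rho$. This set does not meet any branch, so the outer subchain is strictly dissipating there. We use this dissipation to absorb $\Delta$, by choosing a smooth $\kappa$ with

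$$\kappa(0)=0,\qquad\kappa'\ge1,\qquad \kappa'(V)\,\alpha\ge2|\Delta|\quad\text{whenever }\|w\|\le\rho.\tag{14}$$

Rescaling a Lyapunov function in this way is a standard device [22].

**Proposition 4** *(Almost Global Exponential Tracking of Regular Commands).* Suppose that the command is regular. Then (14) can be satisfied at every step, and the resulting feedback $u=w_0$ is smooth on the whole state space. It has the following properties.

1. Every solution exists for all future time, is bounded in $Z_0$, and converges to one of the $2^n$ branches.
2. The branch $\sigma$ is tracked almost globally and exponentially.
3. If $x_*$ is constant, the feedback is time-invariant, and the closed loop has exactly $2^n$ equilibria. The equilibrium $s$ is hyperbolic, with unstable dimension $(d-1)\,\#\{i:s_i\ne\sigma_i\}$.

*Proof:* See Appendix D.

For a constant command, $V_0$ is a proper nonnegative Morse function with $2^n$ critical points. This number is the sum of the Betti numbers of $(\mathsf S^{d-1})^n$, so no such function has fewer.

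Regularity places a condition on branches that we do not wish to track. The next result removes it. Far from the target, the controller tracks a nearby regular command. Near the target, it blends smoothly into a controller for the true command.

**Proposition 5** *(Almost Global Exponential Tracking of Any Nonsingular Branch).* Let $x_*$ be any command, and let $\sigma$ be any nonsingular branch. There is a static feedback, smooth in time and on the whole state space, that tracks $\sigma$ almost globally and exponentially. Every solution exists for all future time and is bounded in $Z_0$. In particular, this holds for the inverted branch of every command that satisfies (5).

*Proof:* See Appendix E.

The auxiliary command in this proof is obtained by a compactness argument, and is not given by a formula.

## V. INVERTED TRACKING WITH A POSITIVE LINK FORCE

The force $\lambda=q\cdot w$ may change sign during a transient. Rigid links allow this, but fixed-pitch propellers that turn in one direction do not. For the inverted branch, we now give a design with $\lambda>0$.

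Assume (5), and choose $k_0$ with $2k_0<\inf_t\|\ddot x_*-g\|$. The design maintains the inequality

$$w_i\cdot(K_iw_i+\zeta_i)>0.\tag{15}$$

It says that the computed force makes an acute angle with the acceleration, relative to free fall, that it produces. In particular, $w_i\neq0$.

Omitting the index $i$, set

$$b=\frac w{\|w\|},\qquad \gamma=b\cdot(Kw+\zeta),\qquad h=q\cdot(\|w\|Kq+\zeta),$$

$$\lambda=\|w\|+\frac{(h-\gamma)^2}{2\gamma\;q\cdot Kq},\qquad \Psi=-\log\frac{1+q\cdot b}2,\qquad\kappa(V)=V.\tag{16}$$

The second term of $\lambda$ vanishes when $q=b$. When the link is misaligned, it supplies enough extra compression to pass (15) on to the next link. With $y=\|w\|K(q+b)+\zeta$, we take

$$S=\Big(\|w\|I+\frac{(h-\gamma)\,qy^T}{2\gamma\;q\cdot Kq}\Big)\Big(I-\frac{qe_q^T}{1+q\cdot b}\Big).\tag{17}$$

Writing $b_i$ for the computed direction of link $i$, the domain of the controller is defined recursively by

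$$q_i\ne-b_i,\qquad i=n,n-1,\dots,1.\tag{18}$$

**Proposition 6** *(Exponential Tracking with an Explicit Region of Attraction).* Suppose that (5) holds, and let $k>0$ be arbitrary. The feedback given by (6), (8), (9), (16), (17) and (3) is well-defined and smooth on the set (18). This set is open, has full measure at each time, and is forward invariant. Every solution starting in it converges exponentially to the inverted branch, which is uniformly exponentially stable. Moreover, $\lambda_1>0$ at all times.

*Proof:* See Appendix F.

Condition (18) only requires each link to start less than $180^\circ$ from its computed direction. No bound on the initial position or velocities is imposed. Unlike the feedback of Section IV, this feedback may be unbounded near the excluded set.

## VI. CHAIN PENDULUM ON A QUADROTOR

Let $d=3$, and attach the chain at the center of mass of a quadrotor with attitude $R\in\mathsf{SO}(3)$, angular velocity $\Omega$ and inertia matrix $J$. The model of [12], [18] consists of (1) together with

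$$u=-fRe_3,\qquad \dot R=R\hat\Omega,\qquad J\dot\Omega+\Omega\times J\Omega=M,$$

where $\hat\Omega y=\Omega\times y$. The inputs are the thrust $f$ and the moment $M$.

We regard $q_0=-Re_3$ as an additional innermost link with $\sigma_0=1$, attached to a fictitious pivot. Its length and the mass of that pivot are arbitrary. A controller for this chain of $n+1$ links gives, through Proposition 1, a link force $\lambda_0$ and a tangential acceleration $\tau_0$. Set

$$f=\lambda_0,\qquad M=\Omega\times J\Omega-J\big(e_3\times(R^T\tau_0+\Omega_3\Omega)+k\Omega_3e_3\big).\tag{19}$$

**Proposition 7** *(Almost Global Tracking for a Flying Chain Pendulum).* Under (19), the variables $(z,q_0,\dot q_0)$ obey the closed loop of the chain with $n+1$ links, and $\dot\Omega_3=-k\Omega_3$. Consequently, the following statements hold for these variables.

1. Every nonsingular branch with $\inf_t\|F_0^\sigma\|>0$ is tracked almost globally and exponentially by a globally smooth feedback $(f,M)$.
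2. For every command satisfying (5), the inverted branch is tracked almost globally and exponentially with $f>0$, by a feedback that is smooth on the region of attraction (18) of the extended chain.

*Proof:* See Appendix G.

The heading of the vehicle is left free.

## VII. EXAMPLES ILLUSTRATING COMPLEX MANEUVERS

*Case (I): Swing-Up.* For a constant command, $F_i^s=-(m_i+\dots+m_n)g$, so the command is regular. Take a spatial triple pendulum with the inverted equilibrium as the target. The closed loop of Proposition 4 has one sink and seven saddles. Three saddles have unstable dimension two, three have unstable dimension four, and the hanging equilibrium has unstable dimension six. Every state outside their stable manifolds is swung up and balanced at the commanded position.

*Case (II): Fast Rotations.* Suppose that the tip of a spatial chain is commanded to move uniformly on a horizontal circle. The recursion (4) commutes with rotations about the vertical, so each $x_i^s$ has constant height. The vertical component of $F_i^s$ is then the same as in Case (I). The command is therefore regular for every radius and speed.

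In contrast, take $n=2$ and $\ddot x_*=g+Ac(t)$, where $A>0$ and the unit vector $c(t)$ rotates in a fixed plane at the rate $\omega$. Then

$$F_1^s=\big((m_1+m_2)A+s_2m_1l_2\omega^2\big)\,c(t).$$

When $(m_1+m_2)A=m_1l_2\omega^2$, the branches with $s_2=-1$ are singular, and Proposition 4 does not apply. Propositions 5 and 6 still give almost global tracking of the inverted branch.

## VIII. CONCLUSIONS

A chain pendulum with a freely movable pivot is a nested sequence of vectored-thrust systems. Using this structure, we obtained almost global exponential tracking of every nonsingular branch, for any number of links, by smooth feedback. For an inverted chain on a quadrotor, a second design keeps the thrust positive and has an explicit region of attraction. The results assume exact parameters, full state measurement and point masses, and they give no prescribed bound on the inputs.

## APPENDIX

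The symbols $c$ and $C$ denote positive constants. They may change from line to line and may depend on the compact set under discussion.

### A. Proof of Proposition 1

The first statement holds for $\Sigma_n$, with $K_n=I/m_n$ and $\zeta_n=0$. Suppose that it holds for $\Sigma_i$, and omit the index $i$.

In $\Sigma_{i-1}$, the masses $i,\dots,n$ form $\Sigma_i$ with $F=\lambda q$. The remaining mass $m=m_{i-1}$ satisfies $m(\ddot x_{i-1}-g)=F'-\lambda q$. Substituting $\ddot x_{i-1}=\ddot x_i-l\ddot q$ gives (3). The component of (3) along $q$ gives

$$\lambda=\frac{q\cdot F'-m\,q\cdot\zeta-ml\|\dot q\|^2}{1+m\,q\cdot Kq},$$

and the orthogonal component then determines $\tau$. Both are affine in $F'$, so $\Sigma_{i-1}$ is control-affine. Finally,

$$K_{i-1}=\frac1m\Big(I-\frac{qq^T}{1+m\,q\cdot Kq}\Big),\qquad \zeta_{i-1}=\frac{q\cdot\zeta+l\|\dot q\|^2}{1+m\,q\cdot Kq}\,q.$$

Since $q\cdot Kq>0$, the matrix $K_{i-1}$ is positive-definite. ∎

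### B. Proof of Proposition 2

Necessity follows from $F_n^s=m_n(\ddot x_*-g)$.

For sufficiency, let $a_i=\ddot x_i-g$. Consider any motion with $F_i=\lambda_iq_i$ and $F_{i-1}=F_i+m_{i-1}a_{i-1}$. Since $a_{i-1}=a_i-l_i\ddot q_i$ and $q_i\cdot\ddot q_i=-\|\dot q_i\|^2$, we have

$$F_{i-1}\cdot a_{i-1}=m_{i-1}\|a_{i-1}\|^2+\lambda_i\,q_i\cdot a_i+\lambda_il_i\|\dot q_i\|^2.\tag{20}$$

On the inverted branch $\lambda_i>0$, so $F_{i-1}\cdot a_{i-1}\ge F_i\cdot a_i\ge\dots\ge m_n\|a_n\|^2$.

If $\|F_n\|,\dots,\|F_i\|$ are bounded below, then $a_{i-1}$ is a continuous function on $\mathcal R$, and hence is bounded. By (5) and the last inequality, $\|F_{i-1}\|$ is also bounded below. The claim follows by induction. ∎

### C. Proof of Proposition 3

*a) Tip dynamics:* Using $\|e_x\|^2/\langle e_x\rangle^2\le2(\langle e_x\rangle-1)$, we obtain

$$\frac{|e_x\cdot e_v|}{\langle e_x\rangle}\le\tfrac12\|e_v\|^2+\langle e_x\rangle-1\le\Big(1+\frac1{k_0}\Big)W.$$

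This gives the first inequality in (11).

Next, $\dot W=-k_0\|e_v\|^2/\langle e_v\rangle$ and $1+W\ge\langle e_v\rangle$. The derivative of the first term of $V_n$ is therefore at most $-(2k_0+2)\|e_v\|^2$. Young's inequality gives

$$\frac d{dt}\frac{e_x\cdot e_v}{\langle e_x\rangle}\le\Big(1+\frac{k_0}2\Big)\|e_v\|^2-\frac{k_0\|e_x\|^2}{2\langle e_x\rangle^2}.$$

Adding these bounds gives the second inequality in (11).

*b) Link dynamics:* By (2) and (7),

$$\frac d{dt}\kappa(V)=-\kappa'\alpha-\kappa'(S^Tp)\cdot e_q.$$

The vector $\nu_0=(q\cdot b)\dot b-(q\cdot\dot b)b$ is orthogonal to $q$, and hence so are $\nu$ and $e_\omega$. It satisfies $\nu_0\cdot e_q+q\cdot\dot b=\Delta$. Substituting $\dot q=\nu+e_\omega$, we obtain

$$\dot\Psi=\psi'(\dot q\cdot e_q+q\cdot\dot b)=\psi'\Delta-k(\psi')^2\|e_q\|^2+\kappa'(S^Tp)\cdot e_q+\psi'e_\omega\cdot e_q.$$

By (9),

$$\frac d{dt}\tfrac12\|e_\omega\|^2=e_\omega\cdot(\tau-P\dot\nu)=-k\|e_\omega\|^2-\psi'e_\omega\cdot e_q.$$

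The sum of these three identities is (12). ∎

### D. Proof of Proposition 4

We first propagate four properties through the recursion. We then show that all solutions converge, and that almost none converge to a wrong branch.

*a) Induction hypothesis:* Let $\delta(r,z)$ be the distance from $z\in Z_i$ to the finite set of branch states $z^s(r)$. Distinct branch states are at distance at least two, since they point in opposite directions at the outermost link where their signs differ. We claim the following for each $i$.

- **(A1)** $V_i$ is nonnegative and proper on $\mathcal R\times Z_i$.
- **(A2)** $w_i(r,z^s(r))=F_i^s(r)$ for every $s$.
- **(A3)** $\alpha_i\ge c\,\delta^2$ on every compact subset of $\mathcal R\times Z_i$.
- **(A4)** Each $z^s(r)$ is a nondegenerate critical point of $V_i(r,\cdot)$, with index $(d-1)\,\#\{j>i:s_j\ne\sigma_j\}$. The critical value is independent of $r$, and is zero for $s=\sigma$.

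For $i=n$, these follow from (6) and (11). Assume that they hold for $i$, and omit this index.

*b) Choice of $\kappa$:* The set $Q=\{(r,z):\|w\|\le\rho\}$ is closed. By (A2), it contains no branch state, so $\alpha>0$ on $Q$ by (A3).

The residual $\Delta$ does not depend on $\kappa$. Let $\vartheta(v)$ be the maximum of $2|\Delta|/\alpha$ over the compact set $(Q\cap\{V\le v\})\times\mathsf S^{d-1}$, or zero if this set is empty. Then $\vartheta$ is finite and nondecreasing. Any smooth $\kappa$ with $\kappa(0)=0$ and $\kappa'\ge\max\{1,\vartheta\}$ satisfies (14). If $Q$ does not meet $\{V\le v\}$, we may take $\kappa$ to be the identity near $[0,v]$.

Since $\Delta=0$ outside $Q$ and $|\psi'|=1$, equation (12) yields

$$\alpha_{i-1}\ge\tfrac12\alpha+k\|e_q\|^2+k\|e_\omega\|^2.\tag{21}$$

*c) Induction step:* Since $\|b\|\le1$, we have $\Psi\ge0$. A bound on $V_{i-1}$ bounds $z$ and $e_\omega$, and hence $\nu$ and $\dot q$. This proves (A1).

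Along a branch of $\Sigma_{i-1}$, we have $\|b\|=1$ and $q=s_ib$, so $\lambda q=w=F_i^s$ and $e_q=0$. Also, $p=0$ by (A4). Equation (8) gives $\nu=s_i\dot b=\dot q$. Hence $e_\omega=0$ and $\tau=P\ddot q$. By Proposition 1, $w_{i-1}$ is the force that produces this motion, namely $F_{i-1}^s$. This proves (A2) on the range of $r(t)$, and on $\mathcal R$ by continuity.

For (A3), let $z^s$ be a branch state nearest to $z$, and let $b^s=b(r,z^s)$. Choose $s_i$ so that $s_i\,q\cdot b^s\ge0$. The functions $b$ and $\nu$ are Lipschitz on compact sets, so

$$\begin{aligned}\|q-q_i^s\|&\le\sqrt2\,\|Pb^s\|\le\sqrt2\,\|e_q\|+C\delta,\\ \|\dot q-\dot q_i^s\|&\le\|e_\omega\|+C(\delta+\|q-q_i^s\|).\end{aligned}$$

Together with (21) and (A3) for $\Sigma_i$, this proves (A3) for $\Sigma_{i-1}$.

For (A4), fix $r$. Near a branch state, use as coordinates $z$, the components $y\in\mathbb R^{d-1}$ of $q$ in a smooth orthonormal frame of $b^\perp$, and the components of $e_\omega$ in such a frame of $q^\perp$. Then

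$$V_{i-1}=\kappa(V(r,z))+1-\sigma_is_i\sqrt{1-\|y\|^2}+\tfrac12\|e_\omega\|^2.$$

The branch state is a critical point, with Hessian $\kappa'\nabla_z^2V\oplus\sigma_is_iI_{d-1}\oplus I_{d-1}$. Its value is $\kappa(V(r,z^s))+1-\sigma_is_i$. This proves (A4).

*d) Convergence:* Now take $i=0$. By (A1) and (A3), every solution remains in a compact set, and therefore exists for all future time. It also satisfies $\int\delta^2dt<\infty$. Since $\delta$ is Lipschitz in time along the solution, $\delta\to0$. The branches are uniformly separated, so the solution converges to one of them.

Near the branch $\sigma$, property (A4) and the compactness of $\mathcal R$ give $c\delta^2\le V_0\le C\delta^2$. With (A3), this proves uniform exponential stability.

*e) The exceptional set:* Fix $s\ne\sigma$. Let $R_j(t)\in\mathsf{SO}(d)$ solve

$$\dot R_j=\big(\dot q_j^s(q_j^s)^T-q_j^s(\dot q_j^s)^T\big)R_j,$$

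so that $R_j^Tq_j^s$ is constant. Replace $(q_j,\dot q_j)$ by $R_j^Tq_j$ and its time derivative, and then use a fixed chart. This gives coordinates $\xi$ in which the branch is $\xi=0$, and the closed loop is $\dot\xi=Y(t,\xi)$. On a fixed ball, all derivatives of $Y$ and $V_0$ are bounded uniformly in $t$.

Let $L(t)=\partial_\xi Y(t,0)$ and $H(t)=\partial_\xi^2V_0(t,0)$. By (A4), the quadratic terms in the inequality $\dot V_0\le-c\|\xi\|^2$ give

$$\dot H+HL+L^TH\le-2cI.\tag{22}$$

Consider two solutions that stay in the ball $\|\xi\|\le\epsilon$ for $t\ge T$ and converge to zero. Their difference $\eta$ satisfies $\dot\eta=(L+O(\epsilon))\eta$. For a fixed small $\epsilon$, inequality (22) shows that $\eta^TH\eta$ is nonincreasing. It tends to zero, so

$$\eta(T)^TH(T)\,\eta(T)\ge0.$$

By (A4), $H(T)$ has an eigenvector with a negative eigenvalue. The Borel set of values $\xi(T)$ of such solutions therefore meets each line parallel to this eigenvector at most once. By Fubini's theorem, it has measure zero.

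The flow from the initial time to $T$ is a local diffeomorphism, so the preimage of this set also has measure zero. Every solution converging to the branch $s$ starts in one of these preimages for some integer $T$. The union over all such $T$ and all $s\ne\sigma$ has measure zero, which proves the second statement.

For a constant command, $\mathcal R$ is a single point, and the closed loop is autonomous. By (A3), its equilibria are exactly the branches. Inequality (22) becomes $HL+L^TH<0$. By the inertia theorem for Lyapunov inequalities, $L$ has no imaginary eigenvalues, and its unstable dimension equals the index of $H$. ∎

### E. Proof of Proposition 5

Write $\bar r=(x_*^{(2)},\dots,x_*^{(2n+2)})$ for the finite jet on which the construction depends. We show that regular commands are uniformly dense, and then join two controllers.

*a) The singular jets:* Let $\mathcal S$ be the set of jets for which some $F_i^s$ with $i\ge1$ vanishes, while $F_j^s\ne0$ for $j>i$. Its complement is the open set on which all these forces are defined and nonzero. Thus $\mathcal S$ is closed.

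We claim that $\bar r\mapsto F_i^s(\bar r)$ is a submersion wherever it is defined. Realize $\bar r$ by a polynomial curve at $t=0$. Near $t=0$, its branch is a solution of $\Sigma_i$ with input $F_i^s(t)$ and nonzero link forces $\lambda_j$ for $j>i$.

Add a small constant vector $a$ to this input, and keep the state at $t=0$ fixed. By Proposition 1, the link forces keep their signs near $t=0$. By (1), the new solution is therefore the branch $s$ of its own tip trajectory. The jet $\bar r(a)$ of that trajectory is smooth in $a$, and

$$\bar r(0)=\bar r,\qquad F_i^s(\bar r(a))=F_i^s(\bar r)+a.$$

This proves the claim. Hence $\mathcal S$ is a finite union of submanifolds of codimension $d\ge2$.

*b) A nearby regular command:* Let $\beta$ be a smooth curve in the jet space, defined on $[0,1]$. Let $\pi$ range over the $\mathbb R^d$-valued polynomials of degree at most $2n+2$, and let $\bar\pi(t)$ be the jet of $\pi$.

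The map $(t,\pi)\mapsto\beta(t)+\bar\pi(t)$ is a submersion in $\pi$. The preimage of $\mathcal S$ has codimension $d>1$, so its projection to the space of polynomials has measure zero. Therefore, some arbitrarily small $\pi$ keeps $\beta+\bar\pi$ at a positive distance from $\mathcal S$. The same $\pi$ works for all curves uniformly close to $\beta$.

The curves $t\mapsto\bar r(T+t)$, for $T\in\mathbb Z$, have compact closure in $C^\infty([0,1])$. Hence there are finitely many polynomials, as small as we wish, and a margin $\mu>0$ with the following property. For each $T$, one of these polynomials moves $\bar r(T+\cdot)$ to distance at least $\mu$ from $\mathcal S$.

Multiply these polynomials by a cutoff that equals one near $[0,1]$ and is supported in $(-1,2)$. Add the appropriate translates to $x_*$ for all $T\equiv0\pmod3$. Their supports are disjoint. Repeat the whole procedure for $T\equiv1$ and then for $T\equiv2$, with perturbations small enough to preserve positive margins on the earlier intervals. This staged perturbation is familiar from quantitative transversality [23].

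For every $\epsilon>0$, we obtain a command $\tilde x_*$ with

$$\sup_t\|\tilde x_*^{(j)}-x_*^{(j)}\|\le\epsilon,\qquad0\le j\le2n+2.\tag{23}$$

Its jet is bounded and stays at a positive distance from $\mathcal S$, so it is regular.

*c) A common local controller:* Let $\mathcal K$ be a compact neighborhood of the closure of the range of $\bar r$, on which the forces $F_i^\sigma$ with $i\ge1$ are nonzero. Let $(w_i^\circ,V_i^\circ)$ be the design (13) with $N(w)=\|w\|$ and $\kappa(V)=V$. It is defined on the open set where $w_j^\circ\ne0$ for all $j>i$. Within this set, let

$$\mathcal L_i=\{(\bar r,z):\bar r\in\mathcal K,\ V_i^\circ\le v_0\}.$$

We claim that, for small $v_0\le1$, every $\mathcal L_i$ is compact, and $\|w_i^\circ\|\ge2\rho_0>0$ on it for $i\ge1$. The set $\mathcal L_n$ is compact. If $\mathcal L_i$ is compact, it shrinks as $v_0\to0$ to the zero set of $V_i^\circ$, which is the branch $\sigma$. There $w_i^\circ=F_i^\sigma\ne0$, by the computation in Appendix D(c) applied to polynomial curves. After decreasing $v_0$, the force is bounded below on $\mathcal L_i$. Then $\mathcal L_{i-1}$ is compact by (10), which proves the claim.

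For this design, $\Delta=0$. When $\Psi\le1$, we also have $\|e_q\|^2=\Psi(2-\Psi)\ge\Psi$. Thus (11) and (12) give

$$\alpha_0^\circ\ge cV_0^\circ\quad\text{on }\mathcal L_0.\tag{24}$$

As in Appendix D, $V_0^\circ$ is comparable to the squared distance from the branch $\sigma$ near that branch. None of these constants depends on $\epsilon$.

Now apply Proposition 4 to $\tilde x_*$, with $\epsilon$ small enough that its jet lies in $\mathcal K$. Take $\rho\le\rho_0$ at each step. We claim that $\kappa$ can be chosen so that, over the jets of $\tilde x_*$,

$$\{V_i\le v_0\}=\mathcal L_i,\qquad (w_i,V_i)=(w_i^\circ,V_i^\circ)\ \text{ near }\mathcal L_i.$$

This is clear for $i=n$. If it holds for $i$, then $Q$ does not meet $\{V_i\le v_0\}$. By Appendix D(b), we may take $\kappa$ to be the identity near $[0,v_0]$. The two designs then perform the same step over a neighborhood of $\mathcal L_i$. Both $\{V_{i-1}\le v_0\}$ and $\mathcal L_{i-1}$ lie over $\mathcal L_i$, so the claim holds for $i-1$.

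*d) Joining the controllers:* Regard the following as functions of time and the physical state. Let $U$ and $u^\circ$ be $V_0^\circ$ and $w_0^\circ$ for the true command, and set $U=\infty$ outside their domain. Let $\tilde u$ be the global feedback just constructed for $\tilde x_*$.

By (23), the jets and the error coordinates for the two commands differ by $O(\epsilon)$. For small $\epsilon$, every point with $U\le v_0/2$ therefore lies in $\mathcal L_0$ when expressed relative to $\tilde x_*$. By part (c),

$$\|\tilde u-u^\circ\|\le C\epsilon\quad\text{on }\{U\le v_0/2\},$$

with $C$ independent of $\epsilon$.

Choose a smooth $\chi$ with values in $[0,1]$, equal to one below $v_0/4$ and to zero above $v_0/3$. Set

$$u=\chi(U)\,u^\circ+(1-\chi(U))\,\tilde u.$$

This feedback is globally smooth, because $\mathcal L_0$ is a compact subset of the domain of $w_0^\circ$.

By (24), we have $\dot U\le-cU$ when $U\le v_0/4$. When $v_0/4\le U\le v_0/2$, we have $\dot U\le-cU+C\epsilon$. For small $\epsilon$, it follows that $\dot U\le-cU/2$ throughout $\{U\le v_0/2\}$. Every solution that enters this set remains in it and converges exponentially to the desired branch. That branch is uniformly exponentially stable.

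A solution that never enters this set is a solution of the closed loop with $\tilde u$, so it is complete and bounded. It cannot converge to the branch $\sigma$ of $\tilde x_*$, because $U=O(\epsilon^2)$ along that branch. By Proposition 4, its initial state lies in a set of measure zero. ∎

### F. Proof of Proposition 6

Let $\mathcal D_i\subset\mathcal R\times Z_i$ be the set where $q_j\ne-b_j$ for all $j>i$. Let $\delta$ now denote the distance from the inverted branch. We prove the following by induction.

- **(B1)** $\mathcal D_i$ is open, contains the inverted branch, and has full measure for each $r$.
- **(B2)** $V_i$ is smooth, nonnegative and proper on $\mathcal D_i$. On the inverted branch, $V_i=0$ and $w_i$ equals the branch force.
- **(B3)** $\alpha_i\ge cV_i$ and $V_i\ge c\delta^2$ on each compact subset of $\mathcal D_i$.
- **(B4)** Inequality (15) holds on $\mathcal D_i$.

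For $i=n$, the first three properties follow from (6) and (11). The choice of $k_0$ gives $w_n\ne0$, and (15) reads $\|w_n\|^2/m_n>0$. Assume the four properties for $i$.

*a) The step is well-defined:* By (B4), $w\ne0$ and $\gamma>0$. Thus $b$ and $\lambda$ are smooth, and $\lambda\ge\|w\|>0$. Since $K$ is symmetric, $h-\gamma=y\cdot(q-b)$. Hence $\lambda q-w$ is the first factor of (17) applied to $q-b$. The second factor of (17) maps $e_q$ to

$$e_q-\frac{\|e_q\|^2}{1+q\cdot b}\,q=b-q.$$

This verifies (7). Passing from $\mathcal D_i$ to $\mathcal D_{i-1}$ removes one direction from each sphere, and $q=b$ on the inverted branch. This proves (B1).

*b) The computed force does not vanish:* By (16),

$$q\cdot(\lambda Kq+\zeta)=h+\frac{(h-\gamma)^2}{2\gamma}=\frac{h^2+\gamma^2}{2\gamma}>0.$$

The left side is $q\cdot a_i$ when $\Sigma_{i-1}$ is driven by $w_{i-1}$. Since $\lambda>0$, identity (20) gives $w_{i-1}\cdot a_{i-1}>0$. This is (B4).

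*c) Lyapunov estimates:* A bound on $V_{i-1}$ confines $(r,z)$ to a compact subset of $\mathcal D_i$. It also keeps $q\cdot b$ away from $-1$ and bounds $e_\omega$. Hence $V_{i-1}$ is proper on $\mathcal D_{i-1}$.

On the inverted branch, $\lambda q=w$ and $e_q=0$. Also $p=0$, since $V_i$ has a minimum there. As in Appendix D(c), it follows that $e_\omega=0$ and that $w_{i-1}$ is the branch force. This proves (B2).

We have $\Delta=0$, and

$$(\psi')^2\|e_q\|^2=\frac{1-q\cdot b}{1+q\cdot b}=e^\Psi-1\ge\Psi\ge\tfrac14\|q-b\|^2.$$

By (12), $\alpha_{i-1}\ge\alpha_i+k\Psi+k\|e_\omega\|^2\ge cV_{i-1}$ on compact sets. Since $b$ and $\nu$ are Lipschitz on compact sets, the distance from the inverted branch of $\Sigma_{i-1}$ is at most $C(\delta+\|q-b\|+\|e_\omega\|)$. This proves (B3).

*d) Exponential convergence:* A solution starting in $\mathcal D_0$ stays in a compact sublevel set of $V_0$. It is therefore complete, and it never leaves $\mathcal D_0$. On this sublevel set, $\dot V_0\le-cV_0$ and $V_0\ge c\delta^2$, which gives exponential convergence.

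Near the branch, smoothness and (B2) give $V_0\le C\delta^2$, so the branch is uniformly exponentially stable. By Proposition 1, the actual force in the first link is the function $\lambda>0$ chosen at the last step. ∎

### G. Proof of Proposition 7

Differentiating $q_0=-Re_3$ twice gives

$$\ddot q_0=-R\big(\Omega_3\Omega-\|\Omega\|^2e_3+\dot\Omega\times e_3\big).$$

By (19), $\dot\Omega=-e_3\times(R^T\tau_0+\Omega_3\Omega)-k\Omega_3e_3$. Thus $\dot\Omega_3=-k\Omega_3$. Moreover, $\dot\Omega\times e_3$ is minus the part of $R^T\tau_0+\Omega_3\Omega$ orthogonal to $e_3$. The tangential part of $\ddot q_0$ is therefore $\tau_0$. Since also $u=\lambda_0q_0$, we obtain (2) for the extended chain.

The map $(R,\Omega)\mapsto(q_0,\dot q_0)$ is a submersion, so preimages of sets of measure zero have measure zero. The first statement now follows from Proposition 5, and the second from Proposition 6, each applied to $n+1$ links. ∎
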